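\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hs}{$\bf (A_{b,\sigma})$}
\newcommand{\Hg}{$\bf (A_{\Phi})$}
\newcommand{\Hf}{$\bf (A_{f})$}
\newcommand{\HFt}{$\bf (A_{f_t})$}
\newcommand{\head}[1]{\medskip\noindent$\blacktriangleright$ {\bf #1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the convergence rates of two schemes for Markovian
backward stochastic differential equations under local conditions}
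\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{description}
\item{\sc Abstract:}
Turkedjiev \cite{Tur} estimated the error of the Euler scheme and of the Malliavin weights scheme for Markovian backward stochastic differential equations (BSDEs) whose terminal condition is fractionally smooth and whose driver has Lipschitz constants that explode at the horizon.
We give a short proof of his theorem on the Euler scheme, in a stronger form: the squared error is $O(N^{-1})$ for all values of the exponents.
The time regularity of the solution is read off from one linear Volterra inequality, without differentiating or approximating the BSDE.
The same estimate treats the Malliavin weights scheme, with no additional condition on the terminal function.

\item{\sc Keywords:}
Backward stochastic differential equation, Euler scheme, Malliavin weights, fractional smoothness, time regularity.

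\item{\sc MSC 2010:} 60H35, 65C30, 60H07, 60H10.
\end{description}

\section{Introduction}

\head{Framework.}
Let $W$ be a $q$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\cF_t)$, and let $X$ be a uniformly elliptic diffusion in $\R^d$.
We are concerned with the time discretization of the BSDE
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^T f(r,X_r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,\qquad \xi:=\Phi(X_T),
\end{equation}
where $Y$ is real valued and $Z$ is a row vector.
The function $\Phi$ has fractional smoothness $\alpha\in(0,1]$ and may be discontinuous and unbounded.
The driver satisfies the {\em local conditions} of \cite{Tur}: for some $\theta_L,\theta_X,\theta_c\in(0,1]$ and finite $L_f,L_X,C_f$,
\begin{equation}\label{eq:driver}
\begin{aligned}
|f(t,x,y,z)-f(t,x',y',z')|&\le L_f\frac{|y-y'|+|z-z'|}{(T-t)^{(1-\theta_L)/2}}+L_X\frac{|x-x'|}{(T-t)^{1-\theta_X/2}},\\
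|f(t,x,0,0)|&\le C_f(T-t)^{\theta_c-1}.
\end{aligned}
\end{equation}
The complete assumptions are listed in Section \ref{sec:ass}.

\head{Summary of results.}
We use the time-grids $t_i:=T-T(1-i/N)^{1/\beta}$, $0\le i\le N$, with $\beta\in(0,1]$.
Write $\Delta_i:=t_{i+1}-t_i$, $\Delta W_i:=W_{t_{i+1}}-W_{t_i}$ and $\E_i:=\E[\,\cdot\,|\cF_{t_i}]$, and set
\[
\kappa:=\alpha\wedge2\theta_c,\qquad \gamma:=\tfrac12(\kappa+\theta_L)\wedge\theta_c,\qquad
\mu:=(\kappa+\theta_L)\wedge(1+\theta_X)-\beta .
\]
Here $\gamma$ is the exponent used in \cite{Tur}, and $\kappa=\alpha\wedge2\gamma$.
Numbered references to \cite{Tur} are to its revised arXiv version.

The Euler scheme is given by $Y^{(N)}_N:=\xi$ and
\begin{equation}\label{eq:euler}
Z^{(N)}_i:=\frac1{\Delta_i}\E_i\big[Y^{(N)}_{i+1}\Delta W_i^\top\big],\qquad
Y^{(N)}_i:=\E_i\big[Y^{(N)}_{i+1}+f(t_i,X_{t_i},Y^{(N)}_{i+1},Z^{(N)}_i)\Delta_i\big].
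\end{equation}
Its error is
\[
\cE(N):=\max_{0\le i<N}\E|Y_{t_i}-Y^{(N)}_i|^2+\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\E|Z_t-Z^{(N)}_i|^2dt .
\]
The main theorem on this scheme, \cite[Theorem 3.3]{Tur}, states that for $\beta<\kappa$
\[
\cE(N)\le CN^{-1}\ \text{ if }\alpha+\theta_L\ge1,\qquad
\cE(N)\le CN^{-2\gamma}\ \text{ if }\alpha+\theta_L<1 .
\]
If $\Phi$ is $\theta_\Phi$-H\"older continuous and also $\beta<\theta_L$, then \cite[Theorem 4.5]{Tur} gives the same alternative with $\theta_\Phi+\beta+2\gamma$ in the place of $\alpha+\theta_L$.
In Theorem \ref{thm:euler} we prove that
\[
\cE(N)\le CN^{-1}\qquad\text{whenever }\beta<\kappa .
\]
This contains both results, since $2\gamma<1$ in every case where they give the rate $N^{-2\gamma}$.

The Malliavin weights scheme is given by $\bar Y_N:=\xi$ and
\begin{equation}\label{eq:mw}
\bar Y_i:=\E_i\Big[\xi+\sum_{j=i}^{N-1}\bar f_j\Delta_j\Big],\qquad
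\bar Z_i:=\E_i\Big[\xi\bar H^i_N+\sum_{j=i+1}^{N-1}\bar f_j\bar H^i_j\Delta_j\Big],
\end{equation}
where $\bar f_j:=f(t_j,X_{t_j},\bar Y_{j+1},\bar Z_j)$ and the weights $\bar H^i_j$ are defined in \eqref{eq:discw}.
In Theorem \ref{thm:mw} we prove, again for all $\beta<\kappa$, that
\[
\|Y_{t_i}-\bar Y_i\|_2\le CN^{-1/2}(T-t_i)^{\mu/2},\qquad
\|Z_{t_i}-\bar Z_i\|_2\le CN^{-1/2}(T-t_i)^{(\mu-1)/2}.
\]
Unlike \cite[Theorem 5.5]{Tur}, this needs neither exponential moments nor H\"older continuity of $\Phi$.
It implies the estimate on $Z$ in that theorem, and the rate in $N$ stated there for $Y$.
It does not imply the factor $(T-t_i)^{(1+\theta_L-\beta)/2}$ printed in the estimate on $Y$.
That factor is incorrect in general: Remark \ref{rem:example} gives a counterexample, in which our bound is attained.

\head{Method and earlier work.}
Since \cite{Zha,BT}, the error of the Euler scheme has been estimated through the time regularity of $Z$.
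Gobet and Makhlouf \cite{GM} obtained this regularity for fractionally smooth $\Phi$ and uniformly Lipschitz $f$, and \cite{Tur} extends their method.
There, the driver is cut off at $T-\varepsilon$ and mollified, $\Phi$ is truncated, and the resulting BSDE is differentiated.
The estimates on the derivative may explode as $\varepsilon\to0$, so $\varepsilon$ has to be balanced against $N$; this is the origin of the rate $N^{-2\gamma}$.

We replace all of these steps by the following observation.
Fix $s$, and measure the oscillation of a random variable by its $\L_2$-distance from the $\cF_s$-measurable ones.
This quantity passes through a Lipschitz function without any differentiation.
Moreover, an oscillation of $f(r,X_r,Y_r,Z_r)$ contributes to that of $(Y_t,Z_t)$ with the weight
\[
\frac{C}{\sqrt{r-t}}\cdot\frac{\sqrt{t-s}}{\sqrt{r-s}},\qquad s<t<r .
\]
Hence the oscillation of $(Y_t,Z_t)$, {\em divided by} $\sqrt{t-s}$, satisfies a closed Volterra inequality with an integrable kernel.
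This is Proposition \ref{prop:reg}, the step which we believe to be new.

The closest earlier result is due to Geiss, Geiss and Gobet \cite[Theorem 2.1]{GGG}.
They bound $\|Z_t-Z_s\|_p$ at fixed times for drivers with uniformly bounded derivatives, and they pass to uniformly Lipschitz drivers by approximation.
Oscillations of this kind are central to that paper and to the decoupling method of \cite{GY}.
Our other ingredients are known, and we include their short proofs.
The derivative formulas in Lemma \ref{lem:lin} are those of Bismut and Elworthy--Li \cite{Bis,EL}; their use with conditional variances is from \cite[Lemma 1.1]{GM}.
The formula for $Z$ in Theorem \ref{thm:repr} is due to Ma and Zhang \cite{MZ}, and to \cite{Tur} under \eqref{eq:driver}; we obtain it by the usual fixed point argument for mild solutions, as in \cite{FT}.
The stability arguments for the two schemes are variants of those in \cite{Zha,BT,GTb} and \cite{GTa}, respectively.
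No result of \cite{Tur} is used in the proofs.

\subsection{Notation and conventions}

\head{Norms.}
We write $\|\cdot\|_p$ for the norm of $\L_p(\cF_T)$, $\|\cdot\|:=\|\cdot\|_2$, $\E_t:=\E[\,\cdot\,|\cF_t]$, and
\[
V_t(\eta):=\|\eta-\E_t\eta\|=\min\{\|\eta-\zeta\|:\zeta\in\L_2(\cF_t)\}.
\]
This seminorm is non-increasing in $t$.
The closed subspace of $\sigma(X_t)$-measurable elements of $\L_2$ is denoted by $\L_2(X_t)$.
Time integrals of random variables are Bochner integrals in $\L_2$.
As usual, $\cS^2$ consists of the continuous adapted processes with square integrable supremum, and $\cH^2$ of the square integrable predictable processes.

\head{Time-grids and constants.}
We set $\tau_i:=T-t_i$, $I_i:=[t_i,t_{i+1})$ and $\ell(t):=(T-t)^{(\theta_L-1)/2}$.
Constants $C$ depend only on $T,d,q,\beta$ and the constants and exponents in the assumptions below, and never on $N$.
Gradients of real functions are row vectors.
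The elementary facts on grids and singular integrals that we need are proved in the appendices.

\subsection{Assumptions}\label{sec:ass}
These are the standing assumptions of \cite{Tur}.
\begin{enumerate}
\item[\Hs] $X_t=x_0+\int_0^tb(r,X_r)dr+\int_0^t\sigma(r,X_r)dW_r$, with $x_0\in\R^d$ and $d\le q$.
The coefficients are bounded and $\frac12$-H\"older continuous in $t$, uniformly in $x$.
They have bounded first and second derivatives in $x$, the latter being H\"older continuous.
Finally, $\sigma\sigma^\top\ge\bar\beta I_d$ for some $\bar\beta>0$.
\item[\Hg] $\Phi$ is measurable, and $\|\xi\|^2+\sup_{t<T}(T-t)^{-\alpha}V_t(\xi)^2<\infty$.
\item[\Hf] $f$ is measurable and satisfies \eqref{eq:driver}.
\end{enumerate}
As in \cite{Tur}, the results on the two schemes also require:
\begin{enumerate}
\item[\HFt] $|f(t,x,y,z)-f(s,x,y,z)|\le L_f|t-s|^{1/2}$ for all $s,t\in[0,T)$ and all $(x,y,z)$.
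\end{enumerate}

\section{Key preliminary results}

\subsection{SDEs and Malliavin weights}\label{sec:sde}
Let $X^{t,x}$ be the diffusion started from $x$ at time $t$.
We use two textbook facts.

First, $x\mapsto X^{t,x}_r$ is twice differentiable, almost surely and in every $\L_p$, uniformly in $r$.
The Jacobian $J^{t,x}_r:=\nabla_xX^{t,x}_r$ satisfies
\[
\|J^{t,x}_r\|_p+\|\nabla_xJ^{t,x}_r\|_p\le C_p,\qquad
\|X^{t,x}_r-X^{t,x}_v\|_p+\|J^{t,x}_r-J^{t,x}_v\|_p\le C_p|r-v|^{1/2},
\]
see \cite[Section 4.6]{Kun}.
Thus $P_{t,r}g(x):=\E g(X^{t,x}_r)$ preserves the classes $C^1_b$ and $C^2_b$, and
\begin{equation}\label{eq:grad}
\nabla P_{t,r}g(x)=\E[\nabla g(X^{t,x}_r)J^{t,x}_r].
\end{equation}
Second, the Malliavin derivative of $X$ is $D_tX_r=J^{t,X_t}_r\sigma(t,X_t)$ for $t\le r$, and for $g\in C^1_b$ the Clark--Ocone formula reads
\begin{equation}\label{eq:clark}
g(X^{t,x}_r)=P_{t,r}g(x)+\int_t^r\big((\nabla P_{v,r}g)\,\sigma\big)(v,X^{t,x}_v)\,dW_v ,
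\end{equation}
see \cite[Sections 1.3 and 2.3]{Nua}.
From \eqref{eq:grad} we have $|\nabla P_{v,t}g|^2\le CP_{v,t}|\nabla g|^2$.
So \eqref{eq:clark} and It\^o's isometry give the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
V_s(g(X_t))\le C\sqrt{t-s}\,\|\nabla g(X_t)\|,\qquad s\le t,\quad g\in C^1_b .
\end{equation}

The right inverse $\sigma^{-1}:=\sigma^\top(\sigma\sigma^\top)^{-1}$ is bounded, has a bounded derivative in $x$, and is $\frac12$-H\"older continuous in $t$.
For $t<r$, define the row vectors
\[
\Lambda^{t,x}_r:=\frac1{r-t}\int_t^r dW_v^\top\,\sigma^{-1}(v,X^{t,x}_v)J^{t,x}_v,\qquad
H^t_r:=\frac1{r-t}\int_t^r dW_v^\top\,\sigma^{-1}(v,X_v)D_tX_v .
\]
The $H^t_r=\Lambda^{t,X_t}_r\sigma(t,X_t)$ are the Malliavin weights of \cite{MZ,Tur}.
We have $\E\Lambda^{t,x}_r=0$ and, by the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:wbd}
\|\Lambda^{t,x}_r\|_4+\|\nabla_x\Lambda^{t,x}_r\|_4\le C(r-t)^{-1/2}.
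\end{equation}
For $\eta\in\L_2$ and $t<r$, put
\[
\Pi^r_t\eta:=\big(\E_t\eta,\ \E_t[\eta H^t_r]\big).
\]
The conditional Cauchy--Schwarz inequality and $\E_tH^t_r=0$ give
\begin{equation}\label{eq:pi}
\|\E_t[\eta H^t_r]\|\le\frac{CV_t(\eta)}{\sqrt{r-t}},\qquad
\|\Pi^r_t\eta\|\le\frac{C\|\eta\|}{\sqrt{r-t}} .
\end{equation}
Since $\E_t$ and $H^t_r$ depend continuously on $(t,r)$, the map $(t,r,\eta)\mapsto\Pi^r_t\eta\in\L_2$ is continuous on $\{t<r\}\times\L_2$.
This settles the measurability of the integrands below.

\subsection{The BSDE with zero driver}

\begin{lemma}\label{lem:lin}
Let $0<r\le T$ and $\eta\in\L_2(X_r)$, and set $z_t:=\E_t[\eta H^t_r]$ for $t<r$.
\begin{enumerate}
\item[(i)] $\Pi^r_t\eta\in\L_2(X_t)$, \ $\eta=\E\eta+\int_0^rz_t\,dW_t$, \ and \ $z_t=\E_t[\eta H^t_v]$ for every $v\in(t,r]$.
\item[(ii)] For $s\le t<r$,
\[
\|\Pi^r_t\eta-\Pi^r_s\eta\|\le C\,\frac{\sqrt{t-s}}{\sqrt{r-t}}\cdot\frac{V_s(\eta)}{\sqrt{r-s}} .
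\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pi} and It\^o's isometry, all assertions are stable under $\L_2$-limits in $\eta$.
We may therefore take $\eta=g(X_r)$ with $g\in C^\infty_c$.
Let $u(t,\cdot):=P_{t,r}g$.
As $u(t,\cdot)=P_{t,s}u(s,\cdot)$, formula \eqref{eq:grad} gives
\begin{equation}\label{eq:mart}
\nabla u(t,x)=\E[\nabla u(s,X^{t,x}_s)J^{t,x}_s],\qquad t\le s\le r .
\end{equation}

{\bf Step 1. Bismut's formula.}
For $v\in(t,r]$, we deduce from \eqref{eq:clark}, It\^o's isometry and \eqref{eq:mart} that
\begin{equation}\label{eq:bismut}
\E[g(X^{t,x}_r)\Lambda^{t,x}_v]=\frac1{v-t}\int_t^v\E[\nabla u(s,X^{t,x}_s)J^{t,x}_s]\,ds=\nabla u(t,x).
\end{equation}
By the Markov property, $\E_t[\eta H^t_v]=(\nabla u\,\sigma)(t,X_t)$.
Together with \eqref{eq:clark}, this proves (i).

{\bf Step 2. Derivative bounds.}
We claim that, for every constant $c$,
\begin{equation}\label{eq:der}
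|\nabla^ku(t,x)|\le C(r-t)^{-k/2}\|g(X^{t,x}_r)-c\|,\qquad k=1,2 .
\end{equation}
For $k=1$, subtract $c$ from $g$ in \eqref{eq:bismut}, take $v=r$ and use \eqref{eq:wbd}.
For $k=2$, take $v=(t+r)/2$ and condition on $\cF_v$ to get $\nabla u(t,x)=\E[(u(v,X^{t,x}_v)-c)\Lambda^{t,x}_v]$.
Differentiating in $x$ and using \eqref{eq:wbd},
\[
|\nabla^2u(t,x)|\le C(v-t)^{-1/2}\big(\|\nabla u(v,X^{t,x}_v)\|+\|u(v,X^{t,x}_v)-c\|\big).
\]
By the case $k=1$ and Jensen's inequality, the bracket is at most $C(r-v)^{-1/2}\|g(X^{t,x}_r)-c\|$.
This proves \eqref{eq:der}.
Choosing $c=u(t,x)$ and then $x=X_t$, we obtain
\begin{equation}\label{eq:der2}
\|\nabla^ku(t,X_t)\|\le C(r-t)^{-k/2}V_t(\eta),\qquad k=1,2 .
\end{equation}

{\bf Step 3. Increments.}
For the first component of $\Pi$, (i) and \eqref{eq:pi} give
\[
\|\E_t\eta-\E_s\eta\|^2=\int_s^t\|z_v\|^2dv\le CV_s(\eta)^2\int_s^t\frac{T\,dv}{(r-v)^2}=CT\,\frac{(t-s)V_s(\eta)^2}{(r-t)(r-s)} .
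\]
For the second component, suppose first that $t-s\ge r-t$.
Then $r-s\le2(t-s)$, and (ii) follows from $\|z_t\|+\|z_s\|\le CV_s(\eta)/\sqrt{r-t}$.
Otherwise $r-s\le2(r-t)$.
Put $p_t:=\nabla u(t,X_t)$, so that $z_t=p_t\sigma(t,X_t)$.
By \eqref{eq:mart},
\[
p_t-p_s=(p_t-\E_sp_t)+\E_s[p_t(I_d-J^{s,X_s}_t)].
\]
Apply \eqref{eq:poinc} to the first term and the conditional Cauchy--Schwarz inequality to the second.
Since also $\E_s|\sigma(t,X_t)-\sigma(s,X_s)|^2\le C(t-s)$, it follows from \eqref{eq:der2} that
\[
\|z_t-z_s\|\le C\sqrt{t-s}\,\big(\|\nabla^2u(t,X_t)\|+\|p_t\|+\|p_s\|\big)\le\frac{C\sqrt{t-s}\,V_s(\eta)}{r-t}.
\]
This is (ii), because $r-s\le2(r-t)$.
\end{proof}

\subsection{Representation theorem}
We construct the solution directly in the form in which it will be used.
Write $U_t:=(Y_t,Z_t)$ and $F_t:=f(t,X_t,U_t)$.

\begin{theorem}\label{thm:repr}
The BSDE \eqref{eq:bsde} has a unique solution in $\cS^2\times\cH^2$.
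It has a version such that, for each $t<T$, we have $U_t\in\L_2(X_t)$,
\begin{equation}\label{eq:mild}
U_t=\Pi^T_t\xi+\int_t^T\Pi^r_tF_r\,dr ,
\end{equation}
and
\begin{equation}\label{eq:size}
\|U_t\|\le C(T-t)^{(\kappa-1)/2},\qquad\|F_t\|\le C(T-t)^{\kappa/2-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $w(t):=e^{\lambda(T-t)}(T-t)^{(\kappa-1)/2}$.
Consider the Banach space of Borel maps $t\mapsto U_t\in\L_2(X_t)$ on $[0,T)$ with finite norm $\sup_t\|U_t\|/w(t)$.
Let $(\Gamma U)_t$ be the right-hand side of \eqref{eq:mild}; it lies in $\L_2(X_t)$ by Lemma \ref{lem:lin}(i).
By \eqref{eq:pi}, \Hg, \eqref{eq:driver} and \eqref{eq:beta},
\begin{gather*}
\|(\Gamma0)_t\|\le\|\xi\|+C(T-t)^{(\alpha-1)/2}+C(T-t)^{\theta_c-1/2}\le Cw(t),\\
\|(\Gamma U)_t-(\Gamma U')_t\|\le C\int_t^T\frac{\ell(r)\|U_r-U'_r\|}{\sqrt{r-t}}\,dr .
\end{gather*}
By Lemma \ref{lem:gron}, we can choose $\lambda$ so that $\Gamma$ is a contraction of ratio $\frac12$.
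Its fixed point satisfies \eqref{eq:mild} and the first bound in \eqref{eq:size}.
The second bound follows from \eqref{eq:driver}.

By Lemma \ref{lem:lin}(i), the process $t\mapsto\E_t[F_rH^t_r]{\bf1}_{t<r}$ is the integrand in the martingale representation of $F_r$.
Its $\cH^2$-norm is thus at most $\|F_r\|$, which is integrable in $r$.
The stochastic Fubini theorem now shows that $Z\in\cH^2$ and
$\xi+\int_0^TF_r\,dr=Y_0+\int_0^TZ_t\,dW_t$.
Conditioning on $\cF_t$ gives $Y_t+\int_0^tF_r\,dr=Y_0+\int_0^tZ_r\,dW_r$.
Hence $Y$ has a modification in $\cS^2$, and \eqref{eq:bsde} holds.

For the difference $(\delta Y,\delta Z)$ of two solutions, It\^o's formula and Young's inequality give
\[
\|\delta Y_t\|^2+\tfrac12\int_t^T\|\delta Z_r\|^2dr\le C\int_t^T(1+\ell(r)^2)\|\delta Y_r\|^2dr .
\]
As $\ell^2$ is integrable, uniqueness follows from Gronwall's lemma.
\end{proof}

From now on, $Z$ denotes this version, which is also the one used in \cite{Tur}.

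\subsection{A priori estimates on the increments}
The next proposition is the core of the paper.

\begin{proposition}\label{prop:reg}
For $0\le s\le t<T$,
\begin{align}
\|U_t-U_s\|&\le C\sqrt{t-s}\,(T-t)^{\kappa/2-1},\label{eq:reg}\\
V_s(F_t)&\le C\sqrt{t-s}\,\big\{(T-s)^{(\kappa-1)/2}(T-t)^{\theta_L/2-1}+(T-t)^{\theta_X/2-1}\big\}.\label{eq:regF}
\end{align}
\end{proposition}

\begin{proof}
Fix $s$.
For $t\in(s,T)$, define
\[
h(t):=\frac1{\sqrt{t-s}}\Big(\|\Pi^T_t\xi-\Pi^T_s\xi\|+\int_t^T\|\Pi^r_tF_r-\Pi^r_sF_r\|\,dr\Big).
\]
By \eqref{eq:pi} and \eqref{eq:size}, $h(t)\sqrt{T-t}$ is bounded on $[s',T)$ for each $s'>s$.
By \eqref{eq:mild},
\begin{equation}\label{eq:UU}
\Big\|U_t-U_s+\int_s^t\Pi^r_sF_r\,dr\Big\|\le\sqrt{t-s}\,h(t).
\end{equation}
Both $U_s$ and the integral are $\cF_s$-measurable, so $V_s(U_t)\le\sqrt{t-s}\,h(t)$.
Comparing $F_r$ with the $\cF_s$-measurable variable $f(r,X_s,\E_sU_r)$, we get from \eqref{eq:driver} that
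\begin{equation}\label{eq:VF}
\frac{V_s(F_r)}{\sqrt{r-s}}\le C\ell(r)h(r)+C(T-r)^{\theta_X/2-1}.
\end{equation}
On the other hand, $F_r\in\L_2(X_r)$, so Lemma \ref{lem:lin}(ii) gives
\[
h(t)\le\frac C{\sqrt{T-t}}\cdot\frac{V_s(\xi)}{\sqrt{T-s}}+C\int_t^T\frac1{\sqrt{r-t}}\cdot\frac{V_s(F_r)}{\sqrt{r-s}}\,dr .
\]
Insert \Hg\ and \eqref{eq:VF}.
The last term of \eqref{eq:VF} contributes $C(T-t)^{(\theta_X-1)/2}\le C(T-t)^{-1/2}$.
Since $\kappa\le1$, we arrive at
\[
h(t)\le\frac{C(T-s)^{(\kappa-1)/2}}{\sqrt{T-t}}+C\int_t^T\frac{\ell(r)h(r)}{\sqrt{r-t}}\,dr .
\]
Lemma \ref{lem:gron}, applied with $p=-\frac12$ on each interval $[s',T)$, yields
\[
h(t)\le C(T-s)^{(\kappa-1)/2}(T-t)^{-1/2}\le C(T-t)^{\kappa/2-1}.
\]
Now \eqref{eq:regF} follows from \eqref{eq:VF}.
Finally, \eqref{eq:reg} follows from \eqref{eq:UU}, because \eqref{eq:pi} and \eqref{eq:size} give
$\int_s^t\|\Pi^r_sF_r\|\,dr\le C\sqrt{t-s}\,(T-t)^{\kappa/2-1}$.
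\end{proof}

\section{Convergence rate of the Euler scheme}
In this section and the next, \HFt\ holds and $0<\beta<\kappa$; in particular, $\mu>0$.
We first estimate the errors made in one time step, which are common to both schemes.
Set
\[
A_i:=\int_{I_i}F_r\,dr,\qquad
\rho_i:=\|A_i-f(t_i,X_{t_i},Y_{t_{i+1}},Z_{t_i})\Delta_i\|,\qquad
\varepsilon_i:=\Delta_i\tau_i^{\kappa/2-1}.
\]

\begin{lemma}\label{lem:local}
For $0\le i<N$,
\begin{gather}
\|A_i\|^2+\int_{I_i}\big(\|Y_r-Y_{t_{i+1}}\|^2+\|Z_r-Z_{t_i}\|^2\big)dr\le C\varepsilon_i^2,\label{eq:loc1}\\
\rho_i\le CN^{-1/2}\Delta_i\tau_i^{\mu/2-1}.\label{eq:loc2}
\end{gather}
Moreover, $\sum_i\varepsilon_i^2\le CN^{-1}$ and $\sum_i\rho_i\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
The bound on $A_i$ follows from \eqref{eq:size} and \eqref{eq:cell}.
If $i\le N-2$, the integral in \eqref{eq:loc1} is bounded using \eqref{eq:reg} and $\tau_i\le C\tau_{i+1}$.
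If $i=N-1$, it is at most $C\Delta_{N-1}^\kappa=C\varepsilon_{N-1}^2$ by \eqref{eq:size}.

For \eqref{eq:loc2}, first replace the time argument of $f$ in $F_r$ by $t_i$ using \HFt.
Then apply \eqref{eq:driver} at time $t_i$, the Cauchy--Schwarz inequality and \eqref{eq:loc1}:
\[
\rho_i\le C\Delta_i^{3/2}\big(1+\tau_i^{\theta_X/2-1}\big)+C\ell(t_i)\Delta_i^{1/2}\varepsilon_i
\le C\Delta_i^{3/2}\tau_i^{(\mu+\beta-3)/2}.
\]
Since $\Delta_i\le CN^{-1}\tau_i^{1-\beta}$ by Lemma \ref{lem:grid}, this gives \eqref{eq:loc2}.
Likewise $\varepsilon_i^2\le CN^{-1}\Delta_i\tau_i^{\kappa-\beta-1}$.
The two sums are then bounded by \eqref{eq:cell}, as $\kappa-\beta$ and $\mu$ are positive.
\end{proof}

\begin{theorem}\label{thm:euler}
Assume \Hs, \Hg, \Hf\ and \HFt, and let $0<\beta<\alpha\wedge2\gamma$.
Then $\cE(N)\le CN^{-1}$ for all $N\ge1$.
\end{theorem}

\begin{proof}
We use the conditional Bessel inequality
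$\|\E_i[\eta\Delta W_i^\top]\|\le\Delta_i^{1/2}V_{t_i}(\eta)$.
It shows in particular that all variables in \eqref{eq:euler} are square integrable.
Put
\[
\delta_i:=Y_{t_i}-Y^{(N)}_i,\quad y_i:=\|\delta_i\|,\quad v_i:=V_{t_i}(\delta_{i+1}),\quad
G_i:=A_i-f(t_i,X_{t_i},Y^{(N)}_{i+1},Z^{(N)}_i)\Delta_i .
\]
From \eqref{eq:euler} and the identity $Y_{t_{i+1}}+A_i=Y_{t_i}+\int_{I_i}Z_r\,dW_r$, we obtain
\begin{align}
\delta_i&=\E_i\delta_{i+1}+\E_iG_i,\label{eq:dY}\\
\Delta_i(Z_{t_i}-Z^{(N)}_i)&=\E_i[(\delta_{i+1}+A_i)\Delta W_i^\top]-\E_i\int_{I_i}(Z_r-Z_{t_i})\,dr .\nonumber
\end{align}
By Bessel's inequality and \eqref{eq:loc1}, the second line gives
\begin{equation}\label{eq:dZ}
\Delta_i^{1/2}\|Z_{t_i}-Z^{(N)}_i\|\le v_i+C\varepsilon_i .
\end{equation}
Let $a_i:=L_f\ell(t_i)\Delta_i^{1/2}$, so that $\sum_ia_i^2\le C$ by \eqref{eq:cell}.
By \eqref{eq:driver} and \eqref{eq:dZ},
\begin{equation}\label{eq:G}
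\|G_i\|\le a_i\Delta_i^{1/2}y_{i+1}+a_iv_i+c_i,\qquad c_i:=\rho_i+Ca_i\varepsilon_i ,
\end{equation}
and $\sum_ic_i\le CN^{-1/2}$ by Lemma \ref{lem:local} and the Cauchy--Schwarz inequality.

{\bf The error on $Y$.}
We have $\|\E_i\delta_{i+1}\|^2+v_i^2=y_{i+1}^2$, whence $\|\E_i\delta_{i+1}\|+a_iv_i\le(1+a_i^2)^{1/2}y_{i+1}$.
So \eqref{eq:dY} and \eqref{eq:G} give
\[
y_i\le(1+a_i^2+\Delta_i)\,y_{i+1}+c_i .
\]
As $y_N=0$ and $\sum_i(a_i^2+\Delta_i)\le C$, iteration yields $\max_iy_i\le CN^{-1/2}$.

{\bf The error on $Z$.}
By \eqref{eq:dY}, $y_{i+1}^2-v_i^2=\|\delta_i-\E_iG_i\|^2\ge y_i^2-2y_i\|G_i\|$.
Sum over $i$ and use \eqref{eq:G}.
With $S^2:=\sum_iv_i^2$, we find
\[
S^2\le2\max_iy_i\,\sum_i\|G_i\|\le CN^{-1/2}(N^{-1/2}+S),
\]
so that $S^2\le CN^{-1}$.
Finally, by \eqref{eq:loc1}, \eqref{eq:dZ} and Lemma \ref{lem:local},
\[
\sum_i\int_{I_i}\|Z_r-Z^{(N)}_i\|^2dr\le CS^2+C\sum_i\varepsilon_i^2\le CN^{-1}.\qedhere
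\]
\end{proof}

\begin{remark}
Assumption \HFt\ forces $f(t,x,0,0)$ to be bounded.
One may therefore take $\theta_c=1$, and Theorems \ref{thm:euler} and \ref{thm:mw} hold for every $\beta<\alpha$.
\end{remark}

\section{Convergence rate of the Malliavin weights scheme}
The weights in \eqref{eq:mw} are the left-point discretizations of $H^{t_i}_{t_j}$:
\begin{equation}\label{eq:discw}
\bar H^i_j:=\frac1{t_j-t_i}\sum_{k=i}^{j-1}\Delta W_k^\top\,\sigma^{-1}(t_k,X_{t_k})D_{t_i}X_{t_k},\qquad i<j .
\end{equation}
(This is how we read \cite[(5.1)]{Tur}, where the factor $\sigma^{-1}(t_k,X_{t_k})$ is misprinted.)
By Section \ref{sec:sde}, the process $B_v:=\sigma^{-1}(v,X_v)D_{t_i}X_v$ satisfies $\E_i|B_v|^2\le C$, and $\E_i|B_v-B_{t_k}|^2\le C\Delta_k\le C\Delta_i$ for $v\in I_k$, $k\ge i$.
It\^o's isometry then gives
\begin{equation}\label{eq:wdiff}
\E_i\bar H^i_j=0,\qquad\E_i|\bar H^i_j|^2\le\frac C{t_j-t_i},\qquad
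\E_i|H^{t_i}_{t_j}-\bar H^i_j|^2\le\frac{C\Delta_i}{t_j-t_i}.
\end{equation}
No other property of the discrete weights is used.

\begin{theorem}\label{thm:mw}
Under the assumptions of Theorem \ref{thm:euler}, for all $0\le i<N$,
\[
\|Y_{t_i}-\bar Y_i\|\le CN^{-1/2}\tau_i^{\mu/2},\qquad
\|Z_{t_i}-\bar Z_i\|\le CN^{-1/2}\tau_i^{(\mu-1)/2}.
\]
\end{theorem}

\begin{proof}
Put $\Theta_j:=\|Y_{t_{j+1}}-\bar Y_{j+1}\|+\|Z_{t_j}-\bar Z_j\|$, which is finite by \eqref{eq:wdiff}, and $\bar G_j:=A_j-\bar f_j\Delta_j$.
Then
\begin{equation}\label{eq:Gbar}
\|Y_{t_i}-\bar Y_i\|\le\sum_{j\ge i}\|\bar G_j\|,\qquad
\|\bar G_j\|\le\rho_j+L_f\ell(t_j)\Theta_j\Delta_j .
\end{equation}
For $r\in I_j$ and $j>i$, Lemma \ref{lem:lin}(i) gives $\E_i[F_rH^{t_i}_r]=\E_i[F_rH^{t_i}_{t_j}]$.
Subtracting \eqref{eq:mw} from \eqref{eq:mild}, we therefore get
\[
Z_{t_i}-\bar Z_i=\E_i\Big[\xi(H^{t_i}_T-\bar H^i_N)+\sum_{j>i}A_j(H^{t_i}_{t_j}-\bar H^i_j)\Big]
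+\int_{I_i}\E_i[F_rH^{t_i}_r]\,dr+\sum_{j>i}\E_i[\bar G_j\bar H^i_j],
\]
where the sums stop at $N-1$.
In the first term we may replace $\xi$ by $\xi-\E_i\xi$.
By \eqref{eq:wdiff}, \eqref{eq:loc1} and \eqref{eq:sum}, the norm of this term is at most
\[
C\Delta_i^{1/2}\Big(\frac{V_{t_i}(\xi)}{\sqrt{\tau_i}}+\sum_{j>i}\frac{\varepsilon_j}{\sqrt{t_j-t_i}}\Big)
\le C\Delta_i^{1/2}\tau_i^{(\kappa-1)/2}\le CN^{-1/2}\tau_i^{(\kappa-\beta)/2}.
\]
By \eqref{eq:pi}, \eqref{eq:regF} and \eqref{eq:cell}, the norm of the second term is at most
\[
C\int_{I_i}\frac{V_{t_i}(F_r)}{\sqrt{r-t_i}}\,dr\le C\Delta_i\tau_i^{(\mu+\beta-3)/2}.
\]
Both bounds are at most $CN^{-1/2}\tau_i^{(\mu-1)/2}$, because $\mu-1\le\kappa-\beta$ and $\Delta_i\le(\Delta_i\tau_i)^{1/2}\le CN^{-1/2}\tau_i^{1-\beta/2}$.
The norm of the third term is at most $C\sum_{j>i}\|\bar G_j\|(t_j-t_i)^{-1/2}$, and so is $\|Y_{t_{i+1}}-\bar Y_{i+1}\|$.
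Using \eqref{eq:Gbar}, \eqref{eq:loc2} and \eqref{eq:sum}, we conclude that
\[
\Theta_i\le CN^{-1/2}\tau_i^{(\mu-1)/2}+C\sum_{j>i}\frac{\ell(t_j)\Theta_j\Delta_j}{\sqrt{t_j-t_i}} .
\]
Lemma \ref{lem:gron} gives $\Theta_i\le CN^{-1/2}\tau_i^{(\mu-1)/2}$, and hence the estimate on $Z$.
Returning to \eqref{eq:Gbar}, we obtain $\|\bar G_j\|\le CN^{-1/2}\Delta_j\tau_j^{\mu/2-1}$.
The estimate on $Y$ follows by \eqref{eq:cell}.
\end{proof}

In \cite[Theorem 5.5]{Tur} it is assumed that $\beta<\gamma\wedge\alpha\wedge\theta_L$.
Then $\beta<\kappa$ and $\mu\ge\kappa\wedge\theta_X$.
Our bound on $Z$ is therefore at most $CN^{-1/2}\tau_i^{-(1-\kappa\wedge\theta_X)/2}$, which is one of the two summands in the bound stated there.
For $Y$, our exponent $\mu/2$ equals the printed exponent $(1+\theta_L-\beta)/2$ if $\kappa=1$ and $\theta_X\ge\theta_L$.
The following example shows that the printed exponent cannot hold in general.

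\begin{remark}\label{rem:example}
Take $d=q=T=1$, $X=W$, $f(t,x,y,z)=|z|$ and $\Phi(x)=|x|^{1/4}$, so that $\theta_L=\theta_X=\theta_c=1$.
Since $|\Phi(x+y)-\Phi(x)|\le|y|^{1/4}\wedge|y||x|^{-3/4}$, we have for $t\ge\frac12$
\[
V_t(\xi)^2\le C\int_\R\min\big\{(1-t)^{1/4},\,(1-t)|x|^{-3/2}\big\}\,dx\le C(1-t)^{3/4}.
\]
So \Hg\ holds with $\alpha=\frac34$.
Let $\beta<\frac34$, $N\ge2$, $s:=t_{N-1}$ and $\Delta:=1-s=N^{-1/\beta}$.
For $\|Y_s-\bar Y_{N-1}\|$, the bound printed in \cite[Theorem 5.5]{Tur} is $C\Delta$ (or $C\Delta(1\vee\ln N)^{1/4}$), whereas Theorem \ref{thm:mw} gives $C\Delta^{7/8}$.
We show that the error is at least $c\Delta^{7/8}$ for some $c>0$.

The function $\varphi(x):=\E|x+W_1|^{1/4}$ is smooth and even, with $\varphi'>0$ on $(0,\infty)$.
As $\bar H^{N-1}_N=\Delta W_{N-1}/\Delta$, scaling gives
\[
\bar Y_{N-1}-\E_s\xi=\Delta|\bar Z_{N-1}|=\Delta^{5/8}\big|\varphi'(W_s/\sqrt\Delta)\big| .
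\]
Let $h:=\Delta/2$ and $\zeta:=|W_{1-h}|/\sqrt h$.
The comparison theorem \cite[Theorem 2.2]{EKPQ}, applied with the drivers $\pm z\le|z|$, gives $Y_{1-h}\ge\max_\pm\E_{1-h}\Phi(W_1\pm h)$.
Hence
\[
Y_{1-h}-\E_{1-h}\xi\ge h^{1/8}\big(\varphi(\zeta+\sqrt h)-\varphi(\zeta)\big)\ge h^{5/8}\,{\bf1}_{\{1\le\zeta\le2\}}\min_{[1,3]}\varphi' .
\]
Since $f\ge0$, we have $Y_s\ge\E_sY_{1-h}$.
It follows that $Y_s-\E_s\xi\ge c_0\Delta^{5/8}$ on $\{|W_s|\le\sqrt\Delta\}$, for an absolute constant $c_0>0$.
As $\varphi'(0)=0$, there is $\delta\in(0,1)$ with $|\varphi'|\le c_0/2$ on $[-\delta,\delta]$.
Thus $Y_s-\bar Y_{N-1}\ge\frac12c_0\Delta^{5/8}$ on $\{|W_s|\le\delta\sqrt\Delta\}$.
This event has probability at least a constant times $\sqrt\Delta$, which proves the claim.
\end{remark}

\appendix
\section{Time-grids}

\begin{lemma}\label{lem:grid}
The steps $\Delta_i$ are non-increasing, and $\Delta_i\le T^\beta(\beta N)^{-1}\tau_i^{1-\beta}$.
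If $i\le N-2$, then $\tau_i\le2^{1/\beta}\tau_{i+1}$.
\end{lemma}

\begin{proof}
We have $\tau_i=\psi(1-i/N)$ for the convex function $\psi(x)=Tx^{1/\beta}$.
So the steps are non-increasing and $\Delta_i\le N^{-1}\psi'(1-i/N)$.
The last claim follows from $N-i\le2(N-i-1)$.
\end{proof}

\section{Integral estimates}

\begin{lemma}
Let $a>0$ and $0<a'\le1$.
With $B$ the Beta function, and constants depending only on $a$ and $a'$,
\begin{gather}
\int_t^T(T-r)^{a-1}(r-t)^{a'-1}dr=B(a,a')(T-t)^{a+a'-1},\label{eq:beta}\\
\sum_{j=i+1}^{N-1}\tau_j^{a-1}(t_j-t_i)^{a'-1}\Delta_j\le C\tau_i^{a+a'-1},\label{eq:sum}\\
\int_{I_i}(T-r)^{a-1}dr\le C\Delta_i\tau_i^{a-1},\qquad\sum_{j=i}^{N-1}\tau_j^{a-1}\Delta_j\le C\tau_i^a .\label{eq:cell}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{eq:beta} is a change of variables.
In the other claims, the case $a>1$ reduces to $a=1$ by bounding $T-r$ and $\tau_j$ by $\tau_i$.
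Let $a\le1$.
For $r\in I_j$ we have $\tau_j^{a-1}\le(T-r)^{a-1}$, and if $j>i$ then $r-t_i\le2(t_j-t_i)$, because $\Delta_j\le\Delta_i$.
So both sums are at most twice the corresponding integrals.
Finally, $\tau_i^a-\tau_{i+1}^a\le\tau_i^{a-1}\Delta_i$.
\end{proof}

\begin{lemma}\label{lem:gron}
Let $K>0$ and $p\ge-\frac12$.
There is $\lambda>0$, depending only on $K,p,\theta_L$ and $T$, such that $w(t):=e^{\lambda(T-t)}(T-t)^p$ satisfies
\[
K\int_t^T\frac{\ell(r)w(r)}{\sqrt{r-t}}\,dr\le\frac{w(t)}2,\qquad
K\sum_{j=i+1}^{N-1}\frac{\ell(t_j)w(t_j)\Delta_j}{\sqrt{t_j-t_i}}\le\frac{w(t_i)}2 .
\]
Consequently, if $h\ge0$ is measurable on $[s',T)$, $h(t)(T-t)^{-p}$ is bounded, and
\[
h(t)\le M(T-t)^p+K\int_t^T\frac{\ell(r)h(r)}{\sqrt{r-t}}\,dr\qquad\text{for all }t\in[s',T),
\]
then $h(t)\le2Me^{\lambda T}(T-t)^p$.
The same holds on $\{t_0,\dots,t_{N-1}\}$, with the sum in the place of the integral.
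\end{lemma}

\begin{proof}
Let $\epsilon:=\theta_L/4$, and note that $e^{-\lambda(r-t)}\le\lambda^{-\epsilon}(r-t)^{-\epsilon}$.
Apply \eqref{eq:beta} with $a=p+(1+\theta_L)/2>0$ and $a'=\frac12-\epsilon$.
This bounds the first integral by $C\lambda^{-\epsilon}(T-t)^\epsilon w(t)$.
The sum is bounded in the same way by \eqref{eq:sum}.
It remains to take $\lambda$ large.
For the consequence, $m:=\sup h/w$ is finite and satisfies $m\le M+m/2$.
\end{proof}

\end{document}
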